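# A maximum-principle proof of the Matkowsky–Schuss formula for the mean exit time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Nectoux's sharp formula for the mean exit time of the overdamped Langevin dynamics from a single well. The hypotheses, the relative error $O(\varepsilon)$ and the uniformity in the starting point are all retained. The proof consists of two explicit barriers, the divergence theorem, and a maximum principle for the gradient. It uses no result from the theory of metastability.

## 1. The theorem and earlier proofs

Let $D\subset\mathbb R^d$ be a bounded open set with $C^\infty$ boundary and outward unit normal $n$, and let $f\in C^\infty(\mathbb R^d,\mathbb R)$. We assume hypothesis [H-D] of [14]:

> **(H)** $\partial_nf>0$ on $\partial D$. The function $f$ has a unique critical point $x_0$ in $D$. This point is non-degenerate, and $f(x_0)=\min_{\overline D}f$.

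Let $\tau$ be the first exit time from $D$ of the diffusion
$$dX_t=-\nabla f(X_t)\,dt+\sqrt{2\varepsilon}\,dB_t .$$
Write $d\sigma$ for surface measure on $\partial D$, and put
$$T_\varepsilon=\frac{\int_D e^{-f/\varepsilon}\,dx}{\int_{\partial D}\partial_nf\;e^{-f/\varepsilon}\,d\sigma}.$$

**Theorem.** *Assume (H). For every compact $K\subset D$, as $\varepsilon\to0$ and uniformly in $x\in K$,*
$$\mathbb E_x[\tau]=\frac{(2\pi\varepsilon)^{d/2}\,e^{-f(x_0)/\varepsilon}}{\sqrt{\det\operatorname{Hess}f(x_0)}\ \int_{\partial D}\partial_nf\;e^{-f/\varepsilon}\,d\sigma}\,\bigl(1+O(\varepsilon)\bigr).\tag{1}$$
*More precisely, there is a function $\psi\in C^\infty(\overline D)$, independent of $\varepsilon$, positive in $D$ and zero on $\partial D$, such that, uniformly in all $x\in D$,*
$$\mathbb E_x[\tau]=T_\varepsilon\,\bigl(1-e^{-\psi(x)/\varepsilon}\bigr)\bigl(1+O(\varepsilon)\bigr).\tag{2}$$

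Formula (1) is Theorem 1 of [14]. Nothing is assumed about the critical points of $f|_{\partial D}$.

### Previous results

Matkowsky and Schuss [13] derived (1) formally. The logarithmic asymptotics are due to Freidlin and Wentzell [6]. When $f|_{\partial D}$ is a Morse function, the sharp asymptotics follow from the eigenvalue estimates of Helffer and Nier [8] and a theorem of Day [4]. I know of two proofs that cover (H) without this restriction.

- **Nectoux [14]** gave the first one. He imports two theorems of Day [3, 4], which provide *leveling*: the mean exit time and a hitting probability are almost constant on compact sets. He then uses the capacity formula of Bovier, Eckhoff, Gayrard and Klein [1]. Finally he solves an eikonal equation near $\partial D$, builds coordinates from the solution, and bounds the capacity from both sides by variational arguments.
- **Borisov and Sultanov [2]** obtained, for $d\ge2$, complete asymptotic expansions including the boundary layer. They also allow certain degenerate minima. They construct boundary-layer series recursively, first for the principal eigenfunction and then for the mean exit time, and estimate the remainders in Sobolev and uniform norms.

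Le Peutrec, Michel and Nectoux [11, 12] treat non-reversible drifts by spectral and semiclassical methods.

### What is new

The contribution is the proof. It needs no capacities, large deviations, spectral theory, eikonal equation, boundary coordinates or recursive expansions.

Leveling is proved here rather than quoted. It follows from the inequality
$$|\nabla u|\le e^{-\psi/\sqrt\varepsilon}\,\max_{\partial D}|\nabla u|,\qquad u(x)=\mathbb E_x[\tau],$$
which is obtained by differentiating the equation for $u$ once. The same function $\psi$ gives closed-form barriers that already have relative accuracy $O(\varepsilon)$. We do not recover the higher-order terms of [2].

The underlying techniques are classical. Fixing the height of a boundary layer by integrating against $e^{-f/\varepsilon}$ is the idea of [13]. Kamin [10] made it rigorous for the exit position; see [15, 9] for other PDE treatments of leveling. Barriers are a standard tool in singular perturbation theory [5], and applying the maximum principle to derivatives is Bernstein's method.

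## 2. Preliminaries

Throughout, $\varepsilon$ is sufficiently small. The positive constants $A,C,c,\delta,\delta',\eta$ depend only on $D$ and $f$, and $C$ may change from line to line. Put
$$L=-\varepsilon\Delta+\nabla f\cdot\nabla,\qquad u(x)=\mathbb E_x[\tau].$$

Since $\partial_nf>0$, the minimum of $f$ on the closure of a component of $D$ is attained only at interior points, which are critical. Hence $D$ is connected and $x_0$ is the only minimiser of $f$ on $\overline D$. By (H), $\operatorname{Hess}f(x_0)$ is positive definite.

We use three textbook facts.

**(F1) The equation.** We have $u\in C^\infty(\overline D)$, $Lu=1$ in $D$, and $u=0$ on $\partial D$. Indeed, this Dirichlet problem has a smooth solution [7, Theorems 6.14 and 6.19], and Itô's formula identifies it with $\mathbb E_x[\tau]$.

**(F2) Comparison** [7, Theorem 3.3]. Let $N\subset D$ be open and $v,w\in C^2(N)\cap C(\overline N)$. If $Lv\le Lw$ in $N$ and $v\le w$ on $\partial N$, then $v\le w$ in $N$.

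**(F3) Laplace's method.**
$$\int_De^{-f/\varepsilon}\,dx=\frac{(2\pi\varepsilon)^{d/2}\,e^{-f(x_0)/\varepsilon}}{\sqrt{\det\operatorname{Hess}f(x_0)}}\,\bigl(1+O(\varepsilon)\bigr).$$

By (F3), formula (2) implies (1), because $\min_K\psi>0$. Also, since $\min_{\partial D}f>f(x_0)$, (F3) shows that $T_\varepsilon$ is exponentially large. We only need
$$T_\varepsilon\ge1/\varepsilon.\tag{3}$$

## 3. Proof of the theorem

### Step 1. The function $\psi$

We construct $\psi\in C^\infty(\overline D)$, positive in $D$, such that
$$\psi=0\quad\text{and}\quad\nabla\psi=-(\partial_nf)\,n\quad\text{on }\partial D,\tag{4}$$
$$\nabla f\cdot\nabla\psi<0\quad\text{on }\overline D\setminus\{x_0\},\qquad\nabla\psi(x_0)=0.\tag{5}$$

Take $\rho\in C^\infty(\overline D)$, positive in $D$, with $\rho=0$ and $\partial_n\rho<0$ on $\partial D$. After multiplying $\rho$ by a smooth positive function, we may assume $\partial_n\rho=-e^f\partial_nf$. Then $\nabla f\cdot\nabla\rho<0$ on $\partial D$, hence on $\{\rho\le\eta\}$ for some $\eta>0$. Let $\chi$ be smooth and nondecreasing, constant on $[\eta,\infty)$, with $\chi(0)=0$ and $\chi'(0)=1$. Set
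$$\psi=e^{-f}\chi(\rho).$$
Then $\psi>0$ in $D$, (4) holds, and
$$\nabla f\cdot\nabla\psi=e^{-f}\chi'(\rho)\,\nabla f\cdot\nabla\rho-\psi\,|\nabla f|^2 .$$
Both terms are nonpositive. The first is negative on $\partial D$, and the second is negative on $D\setminus\{x_0\}$. Finally, $\psi$ has an interior maximum, and by the inequality just proved it can only be at $x_0$. This gives (5).

We shall use the identity
$$L\,e^{-s\psi}=-s\,e^{-s\psi}\bigl(L\psi+\varepsilon s\,|\nabla\psi|^2\bigr)\tag{6}$$
for the three values $s=1/\varepsilon$, $s=1/(2\varepsilon)$ and $s=1/\sqrt\varepsilon$.

### Step 2. Two barriers

By (4), $\psi$ is comparable to the distance to $\partial D$, and $\nabla f\cdot\nabla\psi=-|\nabla\psi|^2<0$ on $\partial D$. So we can choose $c>0$ and $0<\delta<\psi(x_0)$ such that, in the collar $N=\{0<\psi<\delta\}$,
$$\bigl|L\psi+|\nabla\psi|^2\bigr|\le C(\varepsilon+\psi),\qquad L\psi+\tfrac12|\nabla\psi|^2\le-c.\tag{7}$$
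Put
$$p=1-e^{-\psi/\varepsilon},\qquad q=1-e^{-\psi/(2\varepsilon)}.$$
By (6) and (7), in $N$,
$$|Lp|\le C\Bigl(1+\frac\psi\varepsilon\Bigr)e^{-\psi/\varepsilon}\le2C\,e^{-\psi/(2\varepsilon)},\qquad \varepsilon Lq\le-\frac c2\,e^{-\psi/(2\varepsilon)}.$$
Take $A=4C/c$. Since also $Lu=1$ and $L\psi\le-c$, we obtain in $N$
$$L(p+A\varepsilon q)\le0\le Lu,\qquad L(u+\psi/c)\le0\le L(p-A\varepsilon q).\tag{8}$$

Let $Q=\{\psi\ge\delta\}$, a compact subset of $D$, and define the positive numbers
$$m=\frac{\min_Qu}{1+A\varepsilon},\qquad M=\frac{\max_Qu+\delta/c}{1-2A\varepsilon}.$$
On $Q$ we have $1-A\varepsilon\le p\le1$ and $0\le q\le1$. Therefore the inequalities
$$m\,(p+A\varepsilon q)\le u,\qquad u+\psi/c\le M\,(p-A\varepsilon q)$$
hold on $\{\psi=\delta\}$. They also hold on $\partial D$, where every term vanishes. By (8) and (F2) they hold in $N$.

Dropping the nonnegative terms $q$ and $\psi$ gives $mp\le u\le Mp$ in $N$. On $Q$ this is immediate from the definitions of $m$ and $M$. Thus
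$$m\,p\le u\le M\,p\qquad\text{on }\overline D.\tag{9}$$

### Step 3. The flux through the boundary

On $\partial D$ we have $u=p=0$ and, by (4), $-\varepsilon\partial_np=\partial_nf$. Taking inward normal derivatives in (9) gives
$$m\,\partial_nf\le-\varepsilon\,\partial_nu\le M\,\partial_nf\qquad\text{on }\partial D.\tag{10}$$
The equation $Lu=1$ can be written $-\varepsilon\operatorname{div}(e^{-f/\varepsilon}\nabla u)=e^{-f/\varepsilon}$. By the divergence theorem,
$$\int_{\partial D}(-\varepsilon\,\partial_nu)\,e^{-f/\varepsilon}\,d\sigma=\int_De^{-f/\varepsilon}\,dx.$$
Integrating (10) against $e^{-f/\varepsilon}d\sigma$ therefore yields
$$m\le T_\varepsilon\le M.\tag{11}$$
In view of (9) and (11), it only remains to prove that $m\ge(1-C\varepsilon)M$.

### Step 4. A maximum principle for the gradient

**Claim.** *The function $e^{\psi/\sqrt\varepsilon}\,|\nabla u|$ attains its maximum over $\overline D$ on $\partial D$.*

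Let $k$ be this maximum. It is positive because $u$ is not constant. Suppose it is attained at $y\in D$. Define a fixed unit vector $\xi$ and a function $w$ by
$$\xi=\frac{\nabla u(y)}{|\nabla u(y)|},\qquad w=k\,e^{-\psi/\sqrt\varepsilon}.$$
The function $w-\partial_\xi u$ is nonnegative and vanishes at $y$. So it has an interior minimum there, and $L(w-\partial_\xi u)(y)\le0$.

Differentiating $Lu=1$ in the direction $\xi$ gives
$$L(\partial_\xi u)=-\xi\cdot(\operatorname{Hess}f)\,\nabla u .$$
At $y$ we have $\nabla u=w\,\xi$. Using (6) with $s=1/\sqrt\varepsilon$, we find that at $y$
$$0\ \ge\ \frac{L(w-\partial_\xi u)}{w}=\Bigl[\xi\cdot(\operatorname{Hess}f)\,\xi-|\nabla\psi|^2+\sqrt\varepsilon\,\Delta\psi\Bigr]+\frac{-\nabla f\cdot\nabla\psi}{\sqrt\varepsilon}.$$

However, for small $\varepsilon$ the right-hand side is positive at every point of $\overline D$ and for every unit vector $\xi$:

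- On a small fixed open ball around $x_0$, the bracket is positive, because $\operatorname{Hess}f(x_0)$ is positive definite and $\nabla\psi(x_0)=0$. The last term is nonnegative by (5).
- Outside this ball, the bracket is bounded, while the last term tends to $+\infty$ uniformly, by (5) and compactness.

This contradiction proves the claim.

### Step 5. Conclusion

On $\partial D$, (10) gives $|\nabla u|=-\partial_nu\le CM/\varepsilon$. By Step 4,
$$|\nabla u|\le CM\varepsilon^{-1}e^{-\psi/\sqrt\varepsilon}\qquad\text{on }\overline D.$$
Since $D$ is connected, any two points of $Q$ can be joined by a path of length at most $C$ inside a fixed set $\{\psi\ge\delta'\}$ with $\delta'>0$. To see this, cover $Q$ by finitely many balls with closure in $D$, and join their centres to $x_0$ by polygonal lines in $D$. Integrating the gradient bound along such a path gives
$$\max_Qu-\min_Qu\le CM\varepsilon^{-1}e^{-\delta'/\sqrt\varepsilon}\le\varepsilon M.$$
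By (3) and (11), $1\le\varepsilon M$. Hence
$$(1+A\varepsilon)\,m=\min_Qu\ \ge\ \max_Qu-\varepsilon M=(1-2A\varepsilon-\varepsilon)M-\frac\delta c\ \ge\ (1-C\varepsilon)M.$$
Together with (11), this shows that both $m$ and $M$ equal $T_\varepsilon(1+O(\varepsilon))$. Now (9) gives (2), and (1) follows. $\qquad\blacksquare$

## 4. The principal eigenvalue

Corollary 1 of [14] also follows directly, without Day's theorem.

**Corollary.** *Under (H), the smallest Dirichlet eigenvalue $\lambda_\varepsilon$ of $L$ in $D$ satisfies $\lambda_\varepsilon=T_\varepsilon^{-1}(1+O(\varepsilon))$.*

*Proof.* With Dirichlet conditions, $L$ is self-adjoint and positive in $L^2(D,\mu)$, where $d\mu=e^{-f/\varepsilon}dx$. Let $\varphi>0$ be its principal eigenfunction. Since $u\le M$,
$$\int\varphi\,d\mu=\int\varphi\,Lu\,d\mu=\lambda_\varepsilon\int\varphi\,u\,d\mu\le\lambda_\varepsilon M\int\varphi\,d\mu,$$
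so $\lambda_\varepsilon\ge1/M$. Since $u\ge m$ on $Q$, the Rayleigh principle gives
$$\lambda_\varepsilon\le\frac{\int u\,Lu\,d\mu}{\int u^2\,d\mu}\le\frac{M\,\mu(D)}{m^2\,\mu(Q)}.$$
The set $Q$ is a neighbourhood of $x_0$, so $\mu(D)/\mu(Q)=1+O(\varepsilon)$. Both bounds therefore equal $T_\varepsilon^{-1}(1+O(\varepsilon))$. $\qquad\blacksquare$
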